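\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}

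\title[Splitting and stratification via heat kernel ratios]{Almost splitting and quantitative stratification\\ via ratios of conjugate heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Super Ricci flow; M\"uller quantity; Almost splitting; Quantitative stratification; Poincar\'e inequality}

\begin{document}

\begin{abstract}
We give short proofs of the almost static, almost splitting and quantitative stratification theorems for super Ricci flow with non-negative M\"uller quantity.
These theorems are due to Bamler for Ricci flow, and to Kunikawa--Sakurai in general.
Our proofs compare conjugate heat kernels through their ratios, and use no pointwise heat kernel bound, volume estimate or distance expansion estimate.
They also show that the first two theorems hold without a lower bound on the Nash entropy.
\end{abstract}

\maketitle

\section{Introduction}

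\subsection{Background}
Following McCann--Topping \cite{MT}, a family $(g_t)_{t\in I}$ of Riemannian metrics on a closed manifold $M$ is a \textit{super Ricci flow} if
\[
\partial_t g\geq -2\Ric .
\]
Equality gives Ricci flow, while the constant families are the metrics of non-negative Ricci curvature.
Bamler \cite{B1}, \cite{B2} constructed limits of such flows, and in \cite{B3} he described the singularities of non-collapsed limits of Ricci flows.

One of the foundations of \cite{B3} is a cone splitting principle.
Perelman's entropy monotonicity \cite{P} makes every point almost selfsimilar at most scales.
Two nearby almost selfsimilar points at different times force the flow to be almost static, and many such points at nearly the same time force it to almost split.
The covering method of Cheeger--Naber \cite{CN} turns these facts into a bound on the size of the effective strata.

Kunikawa--Sakurai \cite{KuS} extended the three results to a class of super Ricci flows.
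Their proof follows Bamler's.
It passes through volume bounds, pointwise bounds on the heat kernel and its gradient, a pointwise comparison of kernels with different base points, exponentially weighted integral estimates, and a distance expansion estimate.
For Ricci flow, sharper splitting and covering results have since been proved by Gianniotis \cite{G} under a Type I assumption, and by Fang--Li \cite{FL1}, \cite{FL2} on the basis of Bamler's theory.

\subsection{Aim and setting}
Our purpose is to prove the three main theorems of \cite{KuS} without any of the estimates just listed.
Put
\[
h:=-\frac12\partial_tg,\qquad \HH:=\tr h .
\]
The \textit{M\"uller quantity} \cite{M} of a vector field $V$ is
\[
\DD(V):=\partial_t\HH-\Delta\HH-2|h|^2+4\Div h(V)-2\langle\nabla\HH,V\rangle+2(\Ric-h)(V,V).
\]
Throughout the paper, $(M,(g_t)_{t\in I})$ is an $n$-dimensional closed connected super Ricci flow with $\DD(V)\geq0$ for all $V$.
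Ricci flow, its coupling with harmonic map heat flow, and static manifolds with $\Ric\geq0$ are examples.

Apart from elementary properties of the heat kernel, we quote three results: Perelman's Harnack estimate in this setting (Theorem \ref{thm:CGT}), Wasserstein monotonicity with the variance bound (Proposition \ref{prop:Bamler}), and the Poincar\'e and dimension-free Harnack inequalities (Proposition \ref{prop:KS}).
None of them concerns selfsimilar points.
No result of \cite{B3} or \cite{KuS} is used.

\subsection{Results and organization}
Sections \ref{sec:prelim}, \ref{sec:SRF} and \ref{sec:Nash} contain the quoted results and two integral comparisons between conjugate heat kernels $G_p,G_q$ based at nearby points.

Section \ref{sec:ss} treats almost selfsimilar points.
Its main result is Proposition \ref{prop:separation}: for two such points, a certain divergence between $G_p$ and $G_q$ decays no faster than $1/\tau$ in backward time $\tau$.

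In Section \ref{sec:static} we prove the almost static theorem (Theorem \ref{thm:static}).
The point is that $\Delta G_p$ almost solves the conjugate heat equation when $p$ is almost selfsimilar.
This gives two conservation laws, which are compatible only if the mean of $\HH$ almost vanishes.

In Section \ref{sec:split} we prove the almost splitting theorem (Theorem \ref{thm:split}).
The Poincar\'e inequality makes the squared $L^2$-norm of $G_q/G_p-1$ decay at least as fast as $1/\tau$.
By Proposition \ref{prop:separation} it decays at just this rate, so these ratios almost attain equality in the Poincar\'e inequality at some time.
Their heat flows give the splitting map.
This argument does not use the almost static theorem.

Section \ref{sec:strat} proves the quantitative stratification theorem (Theorem \ref{thm:strat}).
The lower bound on the Nash entropy is needed only there, to count the scales that are not almost selfsimilar.

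The earlier work closest to ours in method is that of Chow--Koirala \cite{CK} on Ricci flow.
They study divergences between conjugate heat kernels, deduce the monotonicity of the Fisher metric from the Poincar\'e inequality, and build splitting maps from base point derivatives of the kernel when the Fisher eigenvalues are close to $1$.
Our formulas \eqref{eq:elliptic} and \eqref{eq:Qder} are two-point analogues of identities in \cite[Section 2]{CK}.
Proposition \ref{prop:criterion} is a variant of the frequency monotonicity of Baldauf--Kim \cite{BK}; for the relation between splitting and eigenvalues of the drift Laplacian, see also \cite{CM} and \cite[Appendix C]{FL1}.
Other borrowed arguments are credited where they occur.
To our knowledge, Proposition \ref{prop:separation}, its use in Section \ref{sec:split}, and the proof of Theorem \ref{thm:static} are new.

\section{Preliminaries}\label{sec:prelim}

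\subsection{Convention and notation}
A constant $C_{a,b,\dots}$ depends only on $n$ and its subscripts, and may change from line to line.
The phrase ``if $\delta\leq\ov\delta_{a,b,\dots}$'' asserts that a positive threshold with this dependence exists.
Our hypotheses are invariant under time translation and parabolic rescaling, and we normalize accordingly.

We write $d_t$ and $m_t$ for the distance and the volume measure of $g_t$, and set
\[
\square:=\partial_t-\Delta,\qquad \square^*:=-\partial_t-\Delta+\HH .
\]
The inequality $\DD(0)\geq0$ and the maximum principle give
\begin{equation}\label{eq:H}
\square\HH\geq2|h|^2,\qquad \HH(\cdot,t)\geq-\frac{n}{2(t-s)}\quad(s,t\in I,\ s<t).
\end{equation}

\subsection{Heat kernels}
For $p=(x,t_p)\in M\times I$, let $G_p>0$ be the solution of $\square^*G_p=0$ for $t<t_p$ that tends to $\delta_x$ as $t\nearrow t_p$.
Define $\tau_p$, $f_p$ and probability measures $\nu_{p;t}$ by
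\[
\tau_p:=t_p-t,\qquad G_p=(4\pi\tau_p)^{-n/2}e^{-f_p},\qquad \nu_{p;t}:=G_p(\cdot,t)\,m_t,\qquad \nu_{p;t_p}:=\delta_x .
\]
We drop the index $p$ when the base point is clear, and replace an index $p_i$ by $i$.
Let $\Delta_f:=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, which is symmetric with respect to $\nu_t$.
Unless stated otherwise, $\|\cdot\|_\gamma$ is the norm of $L^\gamma(\nu_t)$.

Integration by parts gives
\begin{equation}\label{eq:duality}
\frac{d}{dt}\int uv\,dm_t=\int(v\,\square u-u\,\square^*v)\,dm_t,\qquad
\frac{d}{dt}\int u\,d\nu_t=\int\square u\,d\nu_t .
\end{equation}
If $U>0$ and $V$ solve the conjugate heat equation, then $z:=V/U$ satisfies $-\partial_tz=\Delta z+2\langle\nabla\log U,\nabla z\rangle$.
Hence, for every smooth function $\Phi$,
\begin{equation}\label{eq:ratio}
\frac{d}{dt}\int\Phi(z)\,U\,dm_t=\int\Phi''(z)|\nabla z|^2\,U\,dm_t .
\end{equation}

Set
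\[
\Psi:=h+\nabla^2f-\frac{g}{2\tau},\qquad w:=\tau(2\Delta f-|\nabla f|^2+\HH)+f-n .
\]
The conjugate heat equation reads
\begin{equation}\label{eq:f}
-\partial_tf=\Delta f-|\nabla f|^2+\HH-\frac{n}{2\tau},
\end{equation}
and therefore
\begin{equation}\label{eq:w}
w=\tau\tr\Psi+\tau\Delta_ff+f-\frac n2,\qquad \square(\tau f)=-w-\frac n2 .
\end{equation}
Perelman's estimate takes the following form (see \cite[Theorems 1.1, 1.2]{CGT}):

\begin{thm}[\cite{P}, \cite{CGT}]\label{thm:CGT}
$\square^*(wG)=-\tau\left(2|\Psi|^2+\DD(\nabla f)\right)G$, and $w\leq0$.
\end{thm}

\section{Super Ricci flow}\label{sec:SRF}

\subsection{Concentration bounds}
Let $W_1(p,q;t)$ denote the $L^1$-Wasserstein distance between $\nu_{p;t}$ and $\nu_{q;t}$ in $(M,d_t)$, and put $H_n:=(n-1)\pi^2/2+4$.
We use the following (see \cite[Lemma 2.7, Corollary 3.8]{B1}):

\begin{prop}[\cite{B1}]\label{prop:Bamler}
The function $t\mapsto W_1(p,q;t)$ is non-decreasing, and
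\[
\iint d_t^2\,d\nu_{p;t}\,d\nu_{p;t}\leq H_n\tau_p .
\]
\end{prop}

\begin{lem}\label{lem:balls}
Fix $t\in I$ and $A>0$.
For each $p$ with $0\leq t_p-t\leq A$ there is a set $B_p\subset M$ with $\nu_{p;t}(B_p)\geq3/4$, such that any two such points $p,q$ satisfy:
\begin{enumerate}
\item $B_p\cap B_q=\emptyset$ if $W_1(p,q;t)\geq6\sqrt{H_nA}$;
\item $\left(\iint d_t^2\,d\nu_{p;t}\,d\nu_{q;t}\right)^{1/2}\leq W_1(p,q;t)+4\sqrt{H_nA}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $z_p$ with $\int d_t^2(z_p,\cdot)\,d\nu_{p;t}\leq H_nA$, and let $B_p$ be the open ball of radius $2\sqrt{H_nA}$ about $z_p$.
Chebyshev's inequality gives $\nu_{p;t}(B_p)\geq3/4$.
Both assertions follow from $|d_t(z_p,z_q)-W_1(p,q;t)|\leq2\sqrt{H_nA}$ and the triangle inequality.
\end{proof}

\subsection{Analytic bounds}
If $\square u=0$, the Bochner formula gives
\begin{equation}\label{eq:Bochner}
\square|\nabla u|^2=-2|\nabla^2u|^2-2(\Ric-h)(\nabla u,\nabla u)\leq-2|\nabla^2u|^2 .
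\end{equation}
The next inequalities are standard consequences (see \cite[Theorem 1.3]{KS}; the Poincar\'e inequality for Ricci flow is from \cite{HN}, and the Harnack inequality originates in \cite{W}):

\begin{prop}[\cite{KS}]\label{prop:KS}
Let $p=(x,t)$, $q=(y,t)$, and let $s=t-\tau\in I$ with $\tau>0$.
Let $u$ solve the heat equation with $u(\cdot,s)=\phi\in C^\infty(M)$.
Then
\begin{equation}\label{eq:Poincare}
2\tau|\nabla u|^2(p)\leq\Var_{\nu_{p;s}}(\phi)\leq2\tau\int|\nabla\phi|^2\,d\nu_{p;s}.
\end{equation}
If $\phi>0$ and $\gamma>1$, then
\begin{align*}
\int\log\phi\,d\nu_{q;s}&\leq\log\int\phi\,d\nu_{p;s}+\frac{d_t^2(x,y)}{4\tau},\\
\left(\int\phi\,d\nu_{q;s}\right)^\gamma&\leq\exp\left(\frac{\gamma\,d_t^2(x,y)}{4(\gamma-1)\tau}\right)\int\phi^\gamma\,d\nu_{p;s}.
\end{align*}
\end{prop}

Write $\Ent(\mu|\nu):=\int\log(d\mu/d\nu)\,d\mu$.
The following will be our means of changing the base point:

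\begin{prop}\label{prop:compare}
Suppose that $t_p,t_q\in[s,s+A]$ and $W_1(p,q;s)\leq D$.
For $t\in I$ with $t<s$,
\begin{equation}\label{eq:KL}
\Ent(\nu_{q;t}|\nu_{p;t})\leq\frac{C_{A,D}}{s-t}.
\end{equation}
If moreover $s-t\geq100A$, then
\begin{equation}\label{eq:L4}
\int\left(\frac{G_q}{G_p}\right)^4d\nu_{p;t}\leq C_{A,D}.
\end{equation}
\end{prop}
\begin{proof}
First consider two base points $(x,s)$ and $(y,s)$.
Apply the two Harnack inequalities, the first to the ratio of the kernels, and the second to its cube with $\gamma=4/3$.
They bound the left sides of \eqref{eq:KL} and \eqref{eq:L4} by
\[
\frac{d_s^2(x,y)}{4(s-t)}\qquad\text{and}\qquad\exp\left(\frac{3d_s^2(x,y)}{s-t}\right),
\]
respectively.
By the semigroup property, $(G_p,G_q)$ is the average of $(G_{(x,s)},G_{(y,s)})$ with respect to $\pi:=\nu_{p;s}\otimes\nu_{q;s}$.
The functions $b\log(b/a)$ and $b^4/a^3$ are jointly convex, so it suffices to bound the $\pi$-integrals of the two displayed quantities.
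Lemma \ref{lem:balls} now gives \eqref{eq:KL}.

For \eqref{eq:L4} we use Gaussian concentration (cf.\ \cite{HN}).
Let $\phi$ be $1$-Lipschitz at time $s$, and let $u$ be its heat flow.
Then $|\nabla u|\leq1$ by \eqref{eq:Bochner}, so $\square e^{\lambda u}\geq-\lambda^2e^{\lambda u}$.
By \eqref{eq:duality},
\[
\int e^{\lambda\phi}\,d\nu_{p;s}\leq\exp\left(\lambda\int\phi\,d\nu_{p;s}+A\lambda^2\right),
\]
and likewise for $q$.
Apply this to $d_s$ in each variable in turn.
With $\mu:=\int d_s\,d\pi\leq C_{A,D}$, we obtain $\int e^{\lambda(d_s-\mu)}d\pi\leq e^{2A\lambda^2}$, and hence $\pi(d_s\geq\mu+\rho)\leq e^{-\rho^2/(8A)}$ for $\rho\geq0$.
Since $d_s^2\leq2\mu^2+2(d_s-\mu)_+^2$ and $6/100<1/8$, it follows that $\int\exp(3d_s^2/(100A))\,d\pi\leq C_{A,D}$.
\end{proof}

\section{Nash entropy}\label{sec:Nash}

\subsection{Entropy monotonicity}
The pointed \textit{Nash entropy} and \textit{$\WW$-entropy} are
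\[
\NN_p(\tau):=\int f\,d\nu_{p;t_p-\tau}-\frac n2,\qquad \WW_p(\tau):=\int w\,d\nu_{p;t_p-\tau}.
\]
Theorem \ref{thm:CGT}, \eqref{eq:duality} and \eqref{eq:w} give the familiar formulas
\begin{equation}\label{eq:W}
\WW\leq0,\qquad \WW'(\tau)=-\tau\int\left(2|\Psi|^2+\DD(\nabla f)\right)d\nu_t\leq0,\qquad \tau\NN(\tau)=\int_0^\tau\WW .
\end{equation}
In the last one, $\tau\NN(\tau)\to0$ as $\tau\to0$ by the short time asymptotics of the heat kernel.
Thus $\NN$ is an average of a non-increasing function, and
\begin{equation}\label{eq:N}
\tau\NN'(\tau)=\WW(\tau)-\NN(\tau)=\tau\int(|\nabla f|^2+\HH)\,d\nu_t-\frac n2\leq0 .
\end{equation}
Together with \eqref{eq:Poincare}, this shows that
\begin{equation}\label{eq:Varf}
\Var_{\nu_t}(f)\leq2\tau\|\nabla f\|_2^2\leq n+2A\qquad\text{whenever }\tau\HH(\cdot,t)\geq-A .
\end{equation}

\subsection{Change of base point}
The variance bound alone is enough to compare Nash entropies.

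\begin{lem}\label{lem:Nash}
Let $A>0$ and $t<\min\{t_p,t_q\}$.
Suppose that $\tau_p\HH\geq-A$ and $\tau_q\HH\geq-A$ at time $t$, and put $K:=\Ent(\nu_{q;t}|\nu_{p;t})$.
Then
\[
|\NN_p(\tau_p)-\NN_q(\tau_q)|\leq C_A\sqrt K\,e^{K/2}+\frac n2\left|\log\frac{\tau_p}{\tau_q}\right| .
\]
\end{lem}
\begin{proof}
Let $S_p:=-\int\log G_p\,d\nu_{p;t}=\NN_p(\tau_p)+\frac n2\log(4\pi e\tau_p)$, and define $S_q$ in the same way.
Jensen's inequality gives $\int\sqrt{G_pG_q}\,dm_t\geq e^{-K/2}$.
Hence
\[
\int(\sqrt{G_p}-\sqrt{G_q})^2\,dm_t\leq K,\qquad \int|G_p-G_q|\,dm_t\leq2\sqrt K .
\]
Integrate the identity
\[
S_p-S_q=(S_p+\log G_p)-(S_q+\log G_q)+\log(G_q/G_p)
\]
against $\sqrt{G_pG_q}\,dm_t$.
The first bracket has $\nu_{p;t}$-mean zero, so its integral is
\[
\int(S_p+\log G_p)\sqrt{G_p}\,(\sqrt{G_q}-\sqrt{G_p})\,dm_t .
\]
By \eqref{eq:Varf}, this is at most $C_A\sqrt K$ in absolute value.
The second bracket is treated symmetrically.
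The last term contributes at most $2\sqrt K$, because $\sqrt{ab}\,|\log(b/a)|\leq|b-a|$.
Therefore $e^{-K/2}|S_p-S_q|\leq C_A\sqrt K$.
\end{proof}

\section{Almost selfsimilar points}\label{sec:ss}

Let $\eps\in(0,1)$ and $r>0$, and put $J_p(\eps,r):=[t_p-\eps^{-1}r^2,t_p-\eps r^2]$.
As in \cite{KuS}, the point $p$ is \textit{$(\eps,r)$-selfsimilar} if $J:=J_p(\eps,r)$ is contained in $I$ and the following hold:
\begin{enumerate}
\item[(S1)] $\int_J\int\tau\left(|\Psi|^2+\frac12\DD(\nabla f)\right)d\nu_t\,dt\leq\eps$;
\item[(S2)] $\int|w-\NN_p(r^2)|\,d\nu_t\leq\eps$ for every $t\in J$;
\item[(S3)] $\HH\geq-\eps r^{-2}$ on $M\times J$.
\end{enumerate}
When $r=1$ we abbreviate
\[
\rN_p:=\NN_p(1),\qquad e_p:=w_p-\rN_p,\qquad F_p:=\tau_p\left(f_p-\rN_p-\frac n2\right).
\]
Suppose that $p$ is $(\delta,1)$-selfsimilar and $\tau\in[\delta,\delta^{-1}]$.
Then $|\WW(\tau)-\rN|\leq\delta$ by (S2), and $\tau\HH\geq-1$ by (S3).
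So \eqref{eq:W} and \eqref{eq:Varf} yield
\begin{equation}\label{eq:basic}
|\NN(\tau)-\rN|\leq\delta\,|1-\tau^{-1}|,\qquad \|f-\rN\|_2\leq C .
\end{equation}

\subsection{Entropy pinching}
We first produce almost selfsimilar points.
Testing $w$ against a bounded heat solution is Bamler's idea (cf.\ \cite[Lemma 7.10]{B3}, \cite[Lemma 7.2]{KuS}).
An integration by parts removes the need for an $L^2$-bound on $w$.

\begin{prop}\label{prop:pinch}
For $\kappa>0$ and $\delta\in(0,1)$, if $\zeta\leq\ov\zeta_{\kappa,\delta}$, then the following holds.
Suppose that
\[
t_p-\zeta^{-1}r^2\in I,\qquad \WW_p(r^2)\geq-\kappa,\qquad \WW_p(\zeta r^2)-\WW_p(\zeta^{-1}r^2)\leq\zeta .
\]
Then $p$ is $(\delta,r)$-selfsimilar.
\end{prop}
\begin{proof}
Normalize $t_p=0$ and $r=1$, and let $\zeta\leq\delta/(4n)$.
Conditions (S1) and (S3) follow from \eqref{eq:W} and \eqref{eq:H}.
Since $\rN=\int_0^1\WW$, we have $|\WW-\rN|\leq(\kappa+2)\zeta$ on $[\zeta,\zeta^{-1}]$.
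By \eqref{eq:W} we can choose $\sigma\in[\zeta,2\zeta]$ such that $\sigma^2\|\Psi\|_2^2\leq\zeta$ at time $-\sigma$.

Fix $s\in[-\delta^{-1},-\delta]$, and let $v$ be the heat flow of a smooth function at time $s$ with $|v|\leq1$.
By \eqref{eq:duality} and Theorem \ref{thm:CGT},
\[
\left|\frac{d}{dt}\int ve\,d\nu_t\right|\leq\tau\int\left(2|\Psi|^2+\DD(\nabla f)\right)d\nu_t .
\]
So $\int ve\,d\nu_t$ changes by at most $\zeta$ between times $s$ and $-\sigma$.
At time $-\sigma$, the first inequality in \eqref{eq:Poincare} gives $|\nabla v|^2\leq\delta^{-1}$.
Let $\ov v$ and $\ov f$ be the $\nu_{-\sigma}$-means of $v$ and $f$.
By \eqref{eq:w},
\[
\int ve\,d\nu_{-\sigma}=\ov v\,(\WW(\sigma)-\rN)+\int\left(\sigma(v-\ov v)\tr\Psi-\sigma\langle\nabla v,\nabla f\rangle+(v-\ov v)(f-\ov f)\right)d\nu_{-\sigma}.
\]
By \eqref{eq:Poincare}, \eqref{eq:Varf} and the choice of $\sigma$, the last integral is at most $C\sqrt{\zeta/\delta}$ in absolute value.
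Taking the supremum over $v$ gives $\int|e|\,d\nu_s\leq(\kappa+3)\zeta+C\sqrt{\zeta/\delta}$, which is (S2) for small $\zeta$.
\end{proof}

\subsection{Integral estimates}
The next lemma is needed only in Section \ref{sec:static}.
It is an unweighted version of estimates in \cite[Section 6]{B3} and \cite[Section 6]{KuS}.

\begin{lem}\label{lem:integral}
Let $\Lambda>1$ and $\delta\leq\Lambda^{-1}$.
If $p$ is $(\delta,1)$-selfsimilar, then
\[
\int_{t_p-\Lambda}^{t_p-\Lambda^{-1}}\int(F^4+e^2)\,d\nu_t\,dt\leq C_\Lambda .
\]
Consequently, for each $\gamma\in[1,2)$, the $L^\gamma(d\nu_t\,dt)$-norms of $e$ and $\Psi$ over this interval tend to $0$ uniformly as $\delta\to0$.
\end{lem}
\begin{proof}
Let $a(t):=\int\HH\,d\nu_t$.
Then $-\delta\leq a\leq n/(2\tau)$ by (S3) and \eqref{eq:N}, while $a'\geq2\|h\|_2^2$ by \eqref{eq:H}.
Thus $h$ is bounded in $L^2(d\nu_t\,dt)$, and by (S1) so is $\nabla^2f$.
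Next,
\[
\|\nabla f\|_4^4=\int\Div(|\nabla f|^2\nabla f)\,d\nu_t\leq C\|\nabla^2f\|_2\|\nabla f\|_4^2 ,
\]
so $\nabla f$ is bounded in $L^4(d\nu_t\,dt)$.
For $\phi:=F/\tau$, the Poincar\'e inequality applied to $\phi^2$ gives
\[
\|\phi\|_4^4\leq\|\phi\|_2^4+8\tau\int\phi^2|\nabla f|^2\,d\nu_t\leq C+\frac12\|\phi\|_4^4+32\tau^2\|\nabla f\|_4^4 .
\]
This bounds $F$, and the definition of $w$ then bounds $e$.
The last assertion follows from (S1), and from (S2) by interpolation.
\end{proof}

\subsection{Separation estimate}
For two points $p,q$ and $t<\min\{t_p,t_q\}$, set
\[
z:=\frac{G_q-G_p}{G_q+G_p},\qquad \omega:=\frac{\nu_{p;t}+\nu_{q;t}}{2},\qquad \fd(p,q;t):=\int(3z^2-2z^4)\,d\omega .
\]
Since $|z|<1$, this is comparable to the triangular discrimination of information theory:
\begin{equation}\label{eq:dcomp}
\int z^2\,d\omega\leq\fd\leq3\int z^2\,d\omega .
\end{equation}
The polynomial is chosen so that the errors in the computation below appear only against $(1-z^2)\omega$, which is dominated by both $2\nu_{p;t}$ and $2\nu_{q;t}$.
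Put $\fD_n:=6\sqrt{3H_n}$.

\begin{prop}\label{prop:separation}
There is $\ov\beta\in(0,1)$, depending only on $n$, with the following property.
Let $D>0$, $\xi\in(0,1)$, $T\geq2$ and $\delta\leq\ov\delta_{D,\xi,T}$.
Let $p,q$ be $(\delta,1)$-selfsimilar points with $t_p,t_q\in[0,\ov\beta\xi^2]$, and suppose that
\[
W_1(p,q;-1)\leq D,\qquad W_1(p,q;-2\xi^2)\geq\fD_n\xi .
\]
Then $\fd(p,q;t)\geq\xi^2/(8|t|)$ for all $t\in[-T,-2]$.
\end{prop}
\begin{proof}
By symmetry, let $\theta:=t_q-t_p\geq0$.
Apply \eqref{eq:KL} and Lemma \ref{lem:Nash} at time $-1/(2\delta)$.
In view of \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:sameN}
|\rN_p-\rN_q|\leq C_D\sqrt\delta .
\end{equation}
From now on $t\in[-T,-2\xi^2]$, so that $\tau_p\leq\tau_q=\tau_p+\theta\leq2\tau_p$.

Put
\[
L:=\log\frac{G_q}{G_p}=2\artanh z=f_p-f_q-\frac n2\log\frac{\tau_q}{\tau_p},\qquad
\LL:=\Delta-\frac12\langle\nabla(f_p+f_q),\nabla\,\cdot\,\rangle .
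\]
When we subtract $w_q/\tau_q$ from $w_p/\tau_p$, the function $\HH$ cancels, and we find
\begin{equation}\label{eq:elliptic}
2\tau_q\LL L=-L+R,
\end{equation}
where
\[
R:=\frac{\tau_q}{\tau_p}e_p-e_q+\rN_p-\rN_q-\frac{\theta}{\tau_p}(f_p-\rN_p-n)-\frac n2\log\frac{\tau_q}{\tau_p}.
\]

We test \eqref{eq:elliptic} with $Y:=z(1-z^2)^2$.
The operator $\LL$ is symmetric with respect to $\sqrt{G_pG_q}\,m_t=\sqrt{1-z^2}\,\omega$.
Also, $\nabla L=2\nabla z/(1-z^2)$, and the derivative of $z(1-z^2)^{3/2}$ in $z$ is $(1-z^2)^{1/2}(1-4z^2)$.
Integration by parts and \eqref{eq:ratio} therefore give
\[
\int Y\LL L\,d\omega=-2\int(1-4z^2)|\nabla z|^2\,d\omega=-\frac13\frac{d}{dt}\fd .
\]
So $y(t):=\tau_q\,\fd(p,q;t)$ satisfies
\[
y'=-\fd+\frac32\int YL\,d\omega-\frac32\int YR\,d\omega .
\]
The inequality $(1-z^2)|\artanh z|\leq|z|$ yields
\[
\frac32YL\leq3z^2(1-z^2)\leq3z^2-2z^4 ,
\]
so the first two terms have a non-positive sum.
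For the third, recall that $|Y|\leq|z|(1-z^2)$, and that $(1-z^2)\omega$ is at most $2\nu_{p;t}$ and at most $2\nu_{q;t}$.
Using (S2) at both points and \eqref{eq:sameN}, and then the Cauchy--Schwarz inequality with \eqref{eq:basic} and \eqref{eq:dcomp}, we get
\begin{align}\notag
y'&\leq C_D\sqrt\delta+\frac{C\theta}{\tau_p}\int(|f_p-\rN_p|+1)\,|z|(1-z^2)\,d\omega\\ \label{eq:ODE}
&\leq C_D\sqrt\delta+C\theta\,\tau_p^{-3/2}\sqrt y .
\end{align}

At time $-2\xi^2$, Lemma \ref{lem:balls} with $A=3\xi^2$ gives
\[
\int|z|\,d\omega=\frac12\int|G_p-G_q|\,dm_t\geq\nu_{p;t}(B_p)-\nu_{q;t}(B_p)\geq\frac12 .
\]
Thus $\fd\geq1/4$ and $y\geq\xi^2/2$ at that time.
If $y(t)<\xi^2/2$ for some $t$, integrate \eqref{eq:ODE} from $t$ to the first later time at which $y=\xi^2/2$.
This gives
\[
\frac{\xi^2}{2}-y(t)\leq C_D\sqrt\delta\,T+C\theta\xi\int_{2\xi^2}^\infty\tau^{-3/2}\,d\tau\leq C_D\sqrt\delta\,T+C\ov\beta\xi^2 .
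\]
For small $\ov\beta$ and $\delta$, we conclude that $y\geq\xi^2/4$ throughout.
The assertion follows since $\tau_q\leq2|t|$.
\end{proof}

\section{Almost static points}\label{sec:static}

A point $p$ is \textit{$(\eps,r)$-static} if $J:=J_p(\eps,r)$ is contained in $I$, condition (S3) holds, and
\[
r^2\int_J\int|h|^2\,d\nu_t\,dt\leq\eps,\qquad r^2\int\HH\,d\nu_t\leq\eps\quad\text{for all }t\in J .
\]
The first main theorem is \cite[Theorem 8.1]{KuS} with its entropy assumption removed (cf.\ \cite[Proposition 10.1]{B3}):

\begin{thm}\label{thm:static}
For $D>0$ and $\alpha,\eps\in(0,1)$, if $\delta\leq\ov\delta_{D,\alpha,\eps}$, then the following holds.
Let $p_0=(x_0,t_0)$ and $p_1=(x_1,t_1)$ be $(\delta,r)$-selfsimilar, with $\alpha r^2\leq t_1-t_0\leq\alpha^{-1}r^2$.
Suppose that $W_1(p_0,p_1;s_0)\leq Dr$ for some $s_0\in[t_0-\alpha^{-1}r^2,t_0-\alpha r^2]$.
Then $p_0$ is $(\eps,r)$-static.
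\end{thm}

The proof rests on four identities, which hold at every base point.

\begin{lem}\label{lem:identities}
We have
\begin{align*}
\square F&=-e,& \Delta F&=\frac n2-\tau\HH+\tau\tr\Psi,\\
\frac{FG}{\tau^2}&=\Delta G+\left(\frac e\tau-\tr\Psi\right)G,& \square^*\left(\frac{FG}{\tau^2}\right)&=\frac{2\tau\tr\Psi-e}{\tau^2}\,G .
\end{align*}
\end{lem}
\begin{proof}
The first three follow from \eqref{eq:w}, the definition of $\Psi$, and $\Delta G=-(\Delta_ff)G$.
For the last, use $\square^*(vG)=(-\partial_tv-\Delta v+2\langle\nabla v,\nabla f\rangle)G$ with $v=F/\tau^2$.
By \eqref{eq:f}, the result is $\tau^{-2}G$ times $\tau(|\nabla f|^2+\HH)-f+\rN$, and this expression equals $2\tau\tr\Psi-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Normalize $t_0=0$ and $r=1$.
Write $\nu_t:=\nu_{0;t}$ and $a(t):=\int\HH\,d\nu_t$, and set
\[
T:=201\alpha^{-1},\qquad J_0:=[-2T,-\eps/2],\qquad J_1:=[-2T,-T].
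\]
Here $o(1)$ denotes a quantity that tends to $0$ with $\delta$, at a rate depending only on $n,D,\alpha,\eps$.

By \eqref{eq:L4} with $A=2\alpha^{-1}$ and H\"older's inequality, every function $X\geq0$ satisfies
\[
\int X\,d\nu_t\leq C_{D,\alpha}\left(\int X^{4/3}\,d\nu_{1;t}\right)^{3/4}\qquad(t\in J_1).
\]
Combine this with Lemma \ref{lem:integral}.
For $i=0,1$, with respect to the measure $d\nu_t\,dt$ on $M\times J_i$, we obtain the following:
\begin{itemize}
\item $F_0$ is bounded in $L^4$, and $e_i,\Psi_i$ are $o(1)$ in $L^{4/3}$;
\item $F_i$ is bounded in $L^3$, and $e_0,\Psi_0$ are $o(1)$ in $L^{3/2}$.
\end{itemize}
For $i=1$ we have used that $e_1,\Psi_1$ are $o(1)$ in $L^{16/9}(d\nu_{1;t}\,dt)$, and that $F_1$ is bounded in $L^4(d\nu_{1;t}\,dt)$.

Let $b_i(t):=\tau_0^{-2}\int F_iF_0\,d\nu_t$.
Lemma \ref{lem:identities} and \eqref{eq:duality} give
\begin{align*}
b_i'&=-\tau_0^{-2}\int\left(e_iF_0+F_i(2\tau_0\tr\Psi_0-e_0)\right)d\nu_t,\\
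b_i-\frac n2+\tau_ia&=\int\left(\tau_i\tr\Psi_i+F_i\left(\frac{e_0}{\tau_0}-\tr\Psi_0\right)\right)d\nu_t .
\end{align*}
By H\"older's inequality, both right sides are $o(1)$ in $L^1(J_i)$.
So there are constants $c_0,c_1$ such that
\begin{equation}\label{eq:conserved}
\int_{J_i}|\tau_ia-c_i|\,dt=o(1)\qquad(i=0,1).
\end{equation}
Since $\tau_1=\tau_0+t_1$, eliminating $a$ on $J_1$ yields
\[
\int_T^{2T}\left|\frac{c_0t_1}{\tau}+c_0-c_1\right|d\tau=o(1).
\]
The $L^1$-distance from $1/\tau$ to the constant functions on $[T,2T]$ is a positive absolute constant, and $t_1\geq\alpha$.
Hence $c_0=o(1)$, and $\int_{J_0}|a|\,dt=o(1)$.

Finally, $a'\geq2\|h\|_2^2\geq0$ by \eqref{eq:H}.
Therefore, for $t\in[-\eps^{-1},-\eps]$,
\[
-\delta\leq a(t)\leq\frac2\eps\int_{-\eps}^{-\eps/2}|a|=o(1),\qquad
2\int_{-\eps^{-1}}^{-\eps}\|h\|_2^2\,dt\leq a(-\eps)-a(-\eps^{-1})=o(1).
\]
For small $\delta$, these are the required bounds.
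\end{proof}

\begin{rem}
The case $i=0$ of \eqref{eq:conserved} does not involve $p_1$, and holds on any fixed compact interval of negative times.
As $a$ is monotone, it also recovers the almost constancy of $\int\tau\HH\,d\nu_t$ proved in \cite[Proposition 7.6]{KuS}.
\end{rem}

\section{Almost splitting}\label{sec:split}

A point $p$ is \textit{$(k,\eps,r)$-split} if $J:=J_p(\eps,r)$ is contained in $I$ and there are functions $y_1,\dots,y_k$ on $M\times J$ such that, for all $i,j$,
\[
r^{-1}\int_J\int|\square y_i|\,d\nu_t\,dt\leq\eps,\qquad
r^{-2}\int_J\int\left|\langle\nabla y_i,\nabla y_j\rangle-\delta_{ij}\right|d\nu_t\,dt\leq\eps .
\]
No functions are required if $k\leq0$.
The second main theorem contains \cite[Theorem 9.1]{KuS}, again with no entropy assumption (cf.\ \cite[Proposition 10.8]{B3}):

\begin{thm}\label{thm:split}
For $D>0$ and $\eps,\xi\in(0,1)$, if $\beta\leq\ov\beta$, $\fD\geq\fD_n$, $\fN\geq\underline\fN_D$ and $\delta\leq\ov\delta_{D,\eps,\xi}$, then the following holds.
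Let $k\geq0$ and $N\geq\fN\,\xi^{-\min\{k,n\}}$.
Let $p_i=(x_i,t_i)$, $0\leq i\leq N-1$, be $(\delta,r)$-selfsimilar points with $0\leq t_i-t_0\leq\beta\xi^2r^2$.
Suppose that
\begin{enumerate}
\item $W_1(p_0,p_i;t_0-r^2)\leq Dr$ for every $i$;
\item $W_1(p_i,p_j;t_0-2\xi^2r^2)\geq\fD\xi r$ whenever $i\neq j$.
\end{enumerate}
Then $p_0$ is $(k+1,\eps,r)$-split, and the functions $y_i$ can be taken to solve the heat equation.
\end{thm}

\subsection{Construction of coordinate functions}
Fix a base point.
For a function $u$ of $\nu_t$-mean zero, define the Poincar\'e deficit
\[
Q_t(u):=2\tau\|\nabla u\|_2^2-\|u\|_2^2 .
\]
By \eqref{eq:Poincare}, this is a non-negative quadratic form.
A small deficit at one early time is enough for splitting (cf.\ \cite{BK}, \cite[Appendix C]{FL1}):

\begin{prop}\label{prop:criterion}
For $\eps\in(0,1)$ there is $\eta_\eps>0$ such that the following holds for $K\geq3/\eps$ and $\delta\leq\ov\delta_{\eps,K}$.
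Let $p=(x,0)$ be $(\delta,1)$-selfsimilar, and let $T\in[3/\eps,K]$.
Suppose that $V\subset C^\infty(M)$ is an $l$-dimensional space such that, at time $-T$, every $u\in V$ has mean zero and satisfies
\[
Q_{-T}(u)\leq\frac{\eta_\eps}{\log T}\|u\|_2^2,\qquad \|u\|_4\leq K\|u\|_2 .
\]
Then $p$ is $(l,\eps,1)$-split, by heat flows of elements of $V$.
\end{prop}
\begin{proof}
Write $\eta:=\eta_\eps\leq1/9$ and $\eta':=\eta/\log T$.
Take $u\in V$ with $\|u\|_2^2=2T$, and extend it by the heat equation.
Its mean remains zero.
Put
\[
E(t):=\|\nabla u\|_2^2,\qquad \Lambda(t):=E-\frac{\|u\|_2^2}{2\tau}\geq0 ,
\]
so that $\Lambda(-T)\leq\eta'$.
Since $(\|u\|_2^2)'=-2E$ and $E'\leq-2\|\nabla^2u\|_2^2$, we have
\begin{equation}\label{eq:Lambda}
\left(\frac{\|u\|_2^2}{2\tau}\right)'=-\frac\Lambda\tau,\qquad (\tau\Lambda)'=\tau E'\leq0 .
\end{equation}
In particular, $\Lambda\leq2\eta'$ on $[-T,-T/2]$.

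For later times we use the integrated Bochner formula
\[
\|\Delta_fu\|_2^2=\|\nabla^2u\|_2^2+\int(\Ric+\nabla^2f)(\nabla u,\nabla u)\,d\nu_t .
\]
With \eqref{eq:Bochner}, it gives $E'=-2\|\Delta_fu\|_2^2+E/\tau+2\int\Psi(\nabla u,\nabla u)\,d\nu_t$.
As $\Lambda'=E'+\Lambda/\tau$, we arrive at
\[
\Lambda'=-2\left\|\Delta_fu+\frac{u}{2\tau}\right\|_2^2+2\int\Psi(\nabla u,\nabla u)\,d\nu_t\leq2\|\Psi\|_2\|\nabla u\|_4^2 .
\]
For $t\geq-T/2$, the first inequality in \eqref{eq:Poincare} and Jensen's inequality give
\[
\int|\nabla u|^4\,d\nu_t\leq T^{-2}\int u^4\,d\nu_{-T}\leq4K^4 .
\]
By (S1), the increase of $\Lambda$ on $[-T/2,-\eps]$ is thus at most $4K^2(\delta\log(K/\eps))^{1/2}$, which is less than $\eta'$ for small $\delta$.
Hence $\Lambda\leq3\eta'$ on $[-T,-\eps]$.

Integrate the first equation of \eqref{eq:Lambda}, noting that $\log(T/\eps)\leq2\log T$.
We obtain $|E-1|\leq9\eta$ on $[-T,-\eps]$, and consequently
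\[
\int_{-T}^{-\eps}\|\nabla^2u\|_2^2\,dt\leq9\eta .
\]
If $\mu$ is the mean of $|\nabla u|$, the Poincar\'e inequality for $|\nabla u|$ shows that
\[
\left\||\nabla u|^2-E\right\|_1\leq2\left\||\nabla u|^2-\mu^2\right\|_1\leq4\sqrt E\,\left\||\nabla u|-\mu\right\|_2\leq8\sqrt\tau\,\|\nabla^2u\|_2 .
\]
Therefore, for a suitable $\eta_\eps$,
\[
\int_{-\eps^{-1}}^{-\eps}\left\||\nabla u|^2-1\right\|_1dt\leq C_\eps\sqrt\eta\leq\eps .
\]
Choose a basis $y_1,\dots,y_l$ of $V$ with $\int y_iy_j\,d\nu_{-T}=2T\delta_{ij}$.
The last estimate, applied to $y_i$ and to $(y_i\pm y_j)/\sqrt2$ for $i\neq j$, proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
It suffices to treat $k\leq n$.
Indeed, the Gram matrix of $n+1$ tangent vectors is singular, so no point is $(n+1,1/(n+2),r)$-split.
The case $k=n$ then shows that the hypotheses cannot hold for any $k\geq n$ once $\delta$ is small.

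Normalize $t_0=0$ and $r=1$, and take $p_0$ as the base point.
After discarding points other than $p_0$, we have $N=\lceil\underline\fN_D\,\xi^{-k}\rceil\leq C_{D,\xi}$.
Define
\[
\phi_i:=\frac{G_i}{G_0}-1 .
\]
These functions have mean zero.
We choose $\delta$ last, so that all times below lie in the range of selfsimilarity.

\smallskip
\noindent\textit{Step 1: Upper bounds.}
By \eqref{eq:L4}, we have $\|\phi_i\|_4\leq C_D$ at $\tau=201$.
Formula \eqref{eq:ratio} gives
\begin{equation}\label{eq:Qder}
\frac{d}{d\tau}\left(\tau\|\phi_i\|_2^2\right)=-Q_{-\tau}(\phi_i)\leq0 .
\end{equation}
Hence, for $\tau\geq201$,
\begin{equation}\label{eq:upper}
\tau\|\phi_i\|_2^2+\int_{201}^\tau Q_{-\sigma}(\phi_i)\,d\sigma\leq C_D .
\end{equation}
Likewise, \eqref{eq:ratio} and the Poincar\'e inequality for $\phi_i^2$ give
\[
\frac{d}{d\tau}\|\phi_i\|_4^4=-3\|\nabla\phi_i^2\|_2^2\leq-\frac{3}{2\tau}\left(\|\phi_i\|_4^4-C_D\tau^{-2}\right).
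\]
Thus $(\tau^{3/2}\|\phi_i\|_4^4)'\leq C_D\tau^{-3/2}$, and
\begin{equation}\label{eq:upper4}
\|\phi_i\|_4^4\leq C_D\,\tau^{-3/2}\qquad(\tau\geq201).
\end{equation}

\noindent\textit{Step 2: Choice of a time.}
For $a,b>0$ we have
\[
\frac{(a-b)^2}{a+b}\leq2(a-b)^2+8(a-1)^4 ,
\]
as one sees by distinguishing the cases $a+b\geq1/2$ and $a+b<1/2$.
Take $a=1+\phi_i$ and $b=1+\phi_j$.
By \eqref{eq:dcomp} and \eqref{eq:upper4}, there is $T_1\geq\max\{201,3/\eps\}$, depending only on $n,D,\eps,\xi$, such that for $\tau\geq T_1$,
\begin{equation}\label{eq:dL2}
\fd(p_i,p_j;-\tau)\leq3\|\phi_i-\phi_j\|_2^2+12\|\phi_i\|_4^4\leq3\|\phi_i-\phi_j\|_2^2+\frac{\xi^2}{200\tau}.
\end{equation}
The integral of $1/(\tau\log\tau)$ diverges at infinity.
So by \eqref{eq:upper} there are $T_2$, depending only on $n,D,\eps,\xi$, and $T\in[T_1,T_2]$, such that
\begin{equation}\label{eq:goodT}
\sum_iQ_{-T}(\phi_i)\leq\frac{\xi^2\eta_\eps}{400\,T\log T}.
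\end{equation}

\noindent\textit{Step 3: Counting dimensions.}
We now work at time $-T$.
For $i\neq j$, apply Proposition \ref{prop:separation} to $p_i,p_j$, with $2D$ and $T_2$ in place of $D$ and $T$.
Together with \eqref{eq:dL2} and \eqref{eq:upper}, it shows that the vectors $v_i:=\sqrt T\phi_i\in L^2(\nu_{-T})$ satisfy
\[
\|v_i\|_2\leq C_D,\qquad \|v_i-v_j\|_2\geq\xi/5\quad(i\neq j).
\]
Consider the linear map $a\mapsto\sum_ia_iv_i$ on $\mathbb R^N$.
Suppose that at most $k$ of its singular values exceed $\xi/20$.
Then all $v_i$ lie within distance $\xi/20$ of a subspace of dimension at most $k$.
Their projections have mutual distances at least $\xi/10$, so a Euclidean volume count gives
\[
N\leq(1+20C_D/\xi)^k\leq(1+20C_D)^n\,\xi^{-k}.
\]
We fix $\underline\fN_D>(1+20C_D)^n$, which excludes this.

Hence there is a $(k+1)$-dimensional space of vectors $a$ for which $u:=\sum_ia_i\phi_i$ satisfies $T\|u\|_2^2\geq\xi^2|a|^2/400$.
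For these functions, the Cauchy--Schwarz inequality, \eqref{eq:goodT} and \eqref{eq:upper4} give
\[
Q_{-T}(u)\leq|a|^2\sum_iQ_{-T}(\phi_i)\leq\frac{\eta_\eps}{\log T}\|u\|_2^2,\qquad \|u\|_4\leq C_{D,\eps,\xi}\|u\|_2 .
\]
Proposition \ref{prop:criterion} applies, and $p_0$ is $(k+1,\eps,1)$-split.
\qed

\section{Quantitative stratification}\label{sec:strat}

\subsection{Parabolic balls}
If $t_p-\rho^2\in I$, the \textit{parabolic ball} of radius $\rho$ about $p$ is
\[
P(p;\rho):=\left\{q\in M\times I\ \middle|\ |t_q-t_p|\leq\rho^2,\ W_1(p,q;t_p-\rho^2)<\rho\right\}.
\]
It increases with $\rho$ by Proposition \ref{prop:Bamler}.
Call a sequence $q_1,q_2,\dots$ \textit{$\rho$-separated} if $q_i\notin P(q_j;\rho)$ for $j<i$.
If all $\rho$-separated sequences in a set have at most $N$ terms, then a greedy choice covers the set by at most $N$ balls of radius $\rho$ centered in it.

Given $\rho$, put $\lambda:=\rho/\fD_n$, and call a time interval of length $\ov\beta\lambda^2$ a \textit{window}.
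Consider terms of a $\rho$-separated sequence whose times lie in one window, and let $t'$ be the earliest of these times.
Then
\begin{equation}\label{eq:window}
W_1(q_i,q_j;t'-2\lambda^2)\geq\fD_n\lambda\qquad(i\neq j).
\end{equation}
Indeed, if $j<i$, then $W_1(q_i,q_j;t_{q_j}-\rho^2)\geq\rho$, and $t_{q_j}-\rho^2\leq t'-2\lambda^2$.

We need a crude packing bound (cf.\ \cite[Theorem 9.11]{B1}, \cite[Proposition 10.3]{KuS}).
In place of volume estimates we use mutual information and Fano's inequality (see \cite[Chapter 2]{CT}), as is customary in statistics.

\begin{prop}\label{prop:packing}
Suppose that $t_p-2r^2\in I$, and let $\xi\in(0,1)$.
Then a $\xi r$-separated sequence in $P(p;r)$ has at most $C_\xi$ terms.
\end{prop}
\begin{proof}
Normalize $t_p=0$ and $r=1$.
It is enough to bound the number $N$ of terms $q_1,\dots,q_N$ in one window.
Let $s:=t'-2\lambda^2>-3/2$, and use the index $i$ for $q_i$.
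For $t\in[-3/2,s]$, set
\[
\ov G:=\frac1N\sum_iG_i,\qquad \ov\nu_t:=\ov G\,m_t,\qquad \II(t):=\frac1N\sum_i\Ent(\nu_{i;t}|\ov\nu_t).
\]
By \eqref{eq:KL},
\[
\II(-3/2)=\frac1N\sum_i\Ent(\nu_{i;-3/2}|\nu_{p;-3/2})-\Ent(\ov\nu_{-3/2}|\nu_{p;-3/2})\leq C .
\]
On this interval $\HH\geq-n$ by \eqref{eq:H}, and $2\lambda^2\leq\tau_i\leq5/2$.
So \eqref{eq:ratio} and \eqref{eq:Varf} give
\[
\II'=\frac1N\sum_i\int|\nabla f_i|^2\,d\nu_{i;t}-\int|\nabla\log\ov G|^2\,d\ov\nu_t\leq C\lambda^{-2}.
\]
Hence $\II(s)\leq C_\xi$.

On the other hand, \eqref{eq:window} and Lemma \ref{lem:balls} with $A=3\lambda^2$ provide disjoint sets $B_i$ with $\nu_{i;s}(B_i)\geq3/4$.
Take $\phi=(\log N)1_{B_i}$ in the inequality $\Ent(\mu|\nu)\geq\int\phi\,d\mu-\log\int e^\phi\,d\nu$.
Averaging over $i$ and using the concavity of the logarithm, we get
\[
\II(s)\geq\frac34\log N-\frac1N\sum_i\log\left(1+N\ov\nu_s(B_i)\right)\geq\frac34\log N-\log2 .
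\]
This bounds $N$.
\end{proof}

\subsection{Effective strata}
For an integer $k\geq0$, call a point \textit{$(k+1,\eps,r)$-symmetric} if it is $(\eps,r)$-selfsimilar and one of the following holds:
\begin{enumerate}
\item it is $(k+1,\eps,r)$-split;
\item it is $(k-1,\eps,r)$-split and $(\eps,r)$-static.
\end{enumerate}
The \textit{effective stratum} $\mathcal S^{\eps,k}_{r_1,r_2}$ consists of the points that are not $(k+1,\eps,r)$-symmetric for any $r\in(r_1,r_2)$.

The rest of the argument is the covering scheme of Cheeger--Naber \cite{CN}, in the parabolic form of \cite[Section 11]{B3} and \cite[Section 10]{KuS}.

\begin{prop}\label{prop:onestep}
There is $C_1\geq1$, depending only on $n$, such that the following holds for $\eps,\xi\in(0,1)$ and $\delta\leq\ov\delta_{\eps,\xi}$.
Let $Y\subset P(p;r/2)$ consist of $(\delta,r)$-selfsimilar points that are not $(k+1,\eps,r)$-symmetric.
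Then a $(\xi r/2)$-separated sequence in $Y$ has at most $C_1\xi^{-k}$ terms.
\end{prop}
\begin{proof}
Normalize $r=1$, and let $\delta\leq\eps$.
Here $\lambda=\xi/(2\fD_n)$.
Any $q,q'\in Y$ satisfy
\[
|t_q-t_{q'}|\leq1/2,\qquad W_1(q,q';t_q-1)\leq W_1(q,q';t_p-1/4)\leq1 .
\]
Fix a finite separated sequence in $Y$.
By \eqref{eq:window}, Theorem \ref{thm:split} applies to any collection of its terms in one window, with $D=1$ and with $\lambda$ in place of $\xi$.
So if $l\geq0$ and no point of the collection is $(l+1,\eps,1)$-split, then the collection has at most $C\xi^{-l}$ points.

Let $t^*$ be the latest time in the sequence.
Taking $l=k$, we see that the window $[t^*-\ov\beta\lambda^2,t^*]$ contains at most $C\xi^{-k}$ terms.
All other terms are $(\eps,1)$-static, by Theorem \ref{thm:static} with $\alpha=\ov\beta\lambda^2$, and hence are not $(k-1,\eps,1)$-split.
If $k\leq1$, there can be no such terms.
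If $k\geq2$, they lie in $C\xi^{-2}$ windows, each of which contains at most $C\xi^{-(k-2)}$ of them.
\end{proof}

We can now prove the third main theorem, which is \cite[Theorem 10.5]{KuS} (cf.\ \cite[Proposition 11.2]{B3}):

\begin{thm}\label{thm:strat}
Let $p_0=(x_0,t_0)$ and $r,\kappa>0$ satisfy $[t_0-2r^2,t_0]\subset I$ and $\NN_{p_0}(r^2)\geq-\kappa$.
Let $\eps\in(0,1)$ and $\sigma\in(0,\eps)$, and put $X:=\mathcal S^{\eps,k}_{\sigma r,\eps r}\cap P(p_0;r)$.
Then there are $q_1,\dots,q_N\in X$ such that
\[
X\subset\bigcup_{i=1}^NP(q_i;\sigma r),\qquad N\leq C_{\kappa,\eps}\,\sigma^{-k-\eps}.
\]
\end{thm}
\begin{proof}
Normalize $t_0=0$ and $r=1$.
For $t\geq-3/2$ we have $\HH\geq-n$, so \eqref{eq:N} gives $\NN_{p_0}(3/2)\geq-\kappa-C$.
For $q\in X$, apply \eqref{eq:KL} and Lemma \ref{lem:Nash} at time $-3/2$, where $\tau_q\in[1/2,5/2]$.
With \eqref{eq:W}, we obtain
\begin{equation}\label{eq:kappa}
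\WW_q(1/4)\geq2\NN_q(1/2)\geq2\NN_q(t_q+3/2)\geq-\kappa',\qquad \kappa':=2\kappa+C .
\end{equation}

Choose $\xi\in(0,1)$ with $C_1\leq\xi^{-\eps/2}$.
Then choose $\delta$ from Proposition \ref{prop:onestep}, and $\zeta=\ov\zeta_{\kappa',\delta}$ from Proposition \ref{prop:pinch}.
Put
\[
\rho_0:=\min\{\xi,\ \eps/4,\ \sqrt\zeta/4\},\qquad \rho_j:=\xi^j\rho_0,\qquad r_j:=2\rho_j .
\]
Let $m\geq0$ be the least integer with $\rho_m\leq\sigma$.
Then $\xi^{-m}\leq\sigma^{-1}$, and $r_j\in(\sigma,\eps)$ for $j<m$.

For $q\in X$, let $\mathcal B(q)$ be the set of $j<m$ for which $q$ is not $(\delta,r_j)$-selfsimilar.
If $j\in\mathcal B(q)$, then $\WW_q$ drops by more than $\zeta$ on $[\zeta r_j^2,\zeta^{-1}r_j^2]$, by Proposition \ref{prop:pinch}.
These intervals lie in $(0,1/4]$, and they overlap with multiplicity at most $C_{\zeta,\xi}$.
By \eqref{eq:kappa} and $\WW_q\leq0$, the set $\mathcal B(q)$ therefore has at most $K=C_{\kappa,\eps}$ elements.
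So $X$ is the union of at most $(m+1)^K$ sets of the form $X_{\mathcal B}:=\{q\in X\mid\mathcal B(q)=\mathcal B\}$.

Fix one of them.
Proposition \ref{prop:packing} covers it by $C_{\kappa,\eps}$ balls of radius $\rho_0$ centered in $X_{\mathcal B}$.
For $j<m$ and $q\in X_{\mathcal B}$, we cover $X_{\mathcal B}\cap P(q;\rho_j)$ by balls of radius $\rho_{j+1}$ centered in $X_{\mathcal B}$.
If $j\in\mathcal B$, then $C_\xi$ balls suffice by Proposition \ref{prop:packing}.
Otherwise, $C_1\xi^{-k}$ balls suffice by Proposition \ref{prop:onestep} at scale $r_j$.
After $m$ steps the radius is at most $\sigma$, and the total number of balls is at most
\[
C_{\kappa,\eps}\,(m+1)^K\,C_\xi^K\,(C_1\xi^{-k})^m\leq C_{\kappa,\eps}\,\xi^{-m(k+\eps)}\leq C_{\kappa,\eps}\,\sigma^{-k-\eps}.\qedhere
\]
\end{proof}

\end{document}
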